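\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{exc}{Example C}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\D{{\mathbb D}}
\def\Pb{{\mathbb P}}
\def\Ex{{\mathbb E}}
\def\OO{{\mathcal O}}
\def\FF{{\mathcal F}}
\def\NN{{\mathcal N}}
\def\LL{{\mathcal L}}
\def\HH{{\mathcal H}}
\def\PP{{\mathcal P}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\title{On direct sums of hypercyclic and frequently hypercyclic operators}
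\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct a hypercyclic operator $T$ and a frequently hypercyclic operator $S$, both on $\ell_2$, such that $T\oplus S$ is not hypercyclic. The operator $S$ preserves a weakly mixing measure with full support, and some return set of $T$ fails to be a set of measurable recurrence. Moreover, $T$ belongs to a norm continuous group, which yields a hypercyclic operator semigroup that is not weakly mixing.
\end{abstract}

\small \noindent{\bf MSC:} \ \ 47A16, 47D06, 37B20, 37A25

\noindent{\bf Keywords:} \ \ Hypercyclic operators, hypercyclic semigroups, frequent hypercyclicity, weak disjointness, sets of recurrence \normalsize

\section{Introduction}

Throughout, Banach spaces are complex and operators are linear and bounded. We write $\Z_+$ for the non-negative integers, $\N$ for the positive integers, $\D$ for the open unit disk and $\T$ for its boundary, and we put $[d]=\{1,\dots,d\}$. The dual of a space $X$ is $X'$ and the dual of an operator $T$ is $T'$. An operator $T$ on $X\neq\{0\}$ is {\it hypercyclic} if some $x\in X$, called a {\it hypercyclic vector}, has a dense orbit. It is {\it frequently hypercyclic} if some orbit visits each non-empty open set along a set of times of positive lower density, and it is {\it weakly mixing} if $T\oplus T$ is hypercyclic. Hypercyclicity and weak mixing of a strongly continuous semigroup $\{T_t\}_{t\geq0}$ are defined in the same way. The {\it return sets} of $T$ are
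$$
N_T(U,V)=\{n\in\Z_+:T^n(U)\cap V\neq\varnothing\},
$$
where $U,V\subseteq X$ are open and non-empty. By Birkhoff's theorem, an operator on a separable space is hypercyclic exactly when all its return sets are non-empty. An operator preserving an ergodic probability measure with full support is frequently hypercyclic. These facts can be found in \cite{BM,GP}. Finally, $R\subseteq\Z_+$ is a {\it set of measurable recurrence} if for every probability preserving map $\tau$ and every set $O$ of positive measure, $O\cap\tau^{-n}(O)$ has positive measure for some $n\in R$.

We are interested in the systems whose product with {\it every} hypercyclic operator is transitive. The theorems of Ansari \cite{An} on powers and of Le\'on-Saavedra and M\"uller \cite{LM} on rotations were the first indications that there are many such systems. They were followed by the next two results, due to Conejero, M\"uller and Peris \cite{CMP} and to Shkarin \cite{Sh1} respectively. We quote them for Banach spaces only.

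\begin{thma}
If a strongly continuous operator semigroup $\{T_t\}_{t\geq0}$ is hypercyclic, then so is $T_t$ for each $t>0$.
\end{thma}

\begin{thmb}
Let $x\in X$ be a hypercyclic vector for $T$, and let $g$ be an element of a compact group $G$ whose powers are dense in $G$. Then $\{(T^nx,g^n):n\in\Z_+\}$ is dense in $X\times G$.
\end{thmb}

Both rest on a homotopy argument. In \cite{Sh2}, Shkarin carries this argument over to affine and supercyclic semigroups by working on the affine hull of a dense orbit, which is simply connected and consists of points with dense orbits. Recently Li, Ruan and Yang \cite{LRY} combined Theorem~B with a result of Huang and Ye to replace compact groups by arbitrary minimal distal systems. For the products of two operators, see \cite{LLR}. In the negative direction there is the solution of Herrero's problem by De la Rosa and Read \cite{DR}, transferred to Hilbert space by Bayart and Matheron \cite{BM2}.

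\begin{exc}
Some hypercyclic operator on $\ell_2$ is not weakly mixing.
\end{exc}

These results leave two questions, neither of which, as far as we know, is answered in the literature. The first is whether $T\oplus S$ is hypercyclic whenever $T$ is hypercyclic and $S$ is frequently hypercyclic. It is closely tied to the question whether the return sets of a hypercyclic operator are sets of measurable recurrence. The answer is affirmative if $T$ is weakly mixing, since then the return sets of $T$ contain arbitrarily long intervals, while those of $S$ have bounded gaps \cite{GP}. By Theorem~B, it is also affirmative if the unimodular eigenvectors of $S$ span a dense subspace (see Proposition~\ref{pos}), and this covers the usual examples. The second question is Herrero's problem for semigroups: must a hypercyclic strongly continuous semigroup be weakly mixing? The constructions in \cite{DR,BM2} produce single operators and do not address it. We answer both questions negatively with one example.

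\begin{theorem}\label{main}
There are operators $A$ and $S$ on $\ell_2$ such that
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] $T=e^A$ is hypercyclic;
\item[\rm(2)] $S$ preserves a weakly mixing probability measure with full support, and so is frequently hypercyclic;
\item[\rm(3)] $T\oplus S$ is not hypercyclic.
\end{itemize}
Moreover, one of the return sets of $T$ is not a set of measurable recurrence.
\end{theorem}

\begin{theorem}\label{semi}
There is a hypercyclic norm continuous semigroup on $\ell_2$ which is not weakly mixing. Each of its members with $t>0$ is hypercyclic, and none is weakly mixing.
\end{theorem}

The proof starts from the argument of \cite{CMP,Sh2}. That argument rules out a non-trivial continuous circle-valued phase on the affine hull of a dense orbit, because such a phase would have a logarithm. We build a {\it random} phase instead. A logarithm can be continued along any of many essentially disjoint paths, and a given holomorphic function has zeros near only a bounded number of them. Choosing the path at random, we obtain a phase which behaves well with high probability. The homotopy argument is then applied to the resulting operator. It shows that the frequency of our phase has no atoms, and this is what makes the measure in (2) weakly mixing.

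Two other ideas are borrowed. As in \cite{DR,BM2}, the norm is tailored so that prescribed points of an orbit approach prescribed polynomials, while a certain function on the underlying algebra is kept under control. As in K\v r\'\i\v z's construction of a set of topological but not measurable recurrence \cite{Kr}, we exploit the insensitivity of a long sum of independent variables to a few of its terms.

\section{The homotopy argument}

The following lemma is a consequence of Theorem~B. We give the direct proof, on the affine hull used in \cite{Sh2}, since it shows what the construction has to circumvent.

\begin{lemma}\label{hom}
Let $T$ be a hypercyclic operator on $X$ and $\lambda\in\T$. Suppose that for each $\epsilon>0$ there is a non-empty open set $U\subseteq X$ with $|\lambda^n-1|\leq\epsilon$ for all $n\in N_T(U,U)$. Then $\lambda=1$.
\end{lemma}

\begin{proof}
Take a hypercyclic vector $x$ and let $\Lambda$ be the set of vectors $q(T)x$, where $q$ is a polynomial with $q(1)=1$. This set is convex and $T$-invariant. Non-zero polynomials in $T$ have dense range \cite[Chapter~1]{BM}, so all vectors of $\Lambda$ are hypercyclic.

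Let $y\in\Lambda$, and let $\epsilon$ and $U$ be as in the statement. For some $k$, the set $V=T^{-k}(U)$ is a neighborhood of $y$. If $m\leq n$ and $T^mx,T^nx\in V$, then $n-m\in N_T(U,U)$, and so $|\lambda^n-\lambda^m|\leq\epsilon$. Hence there is $\phi(y)\in\T$ such that $\lambda^{n_j}\to\phi(y)$ whenever $T^{n_j}x\to y$. The same estimate shows that $\phi:\Lambda\to\T$ is continuous. Clearly $\phi(Ty)=\lambda\phi(y)$.

Since $\Lambda$ is convex, $\phi=e^{i\psi}$ with a continuous $\psi:\Lambda\to\R$. The continuous function $\psi\circ T-\psi$ takes values in a coset of $2\pi\Z$, so it equals a constant $c$ with $e^{ic}=\lambda$. Thus $\psi(T^nx)=\psi(x)+nc$. As $T^{n_j}x\to x$ for some $n_j\to\infty$, we get $c=0$.
\end{proof}

\section{Moving characters}

Let $\Delta=2\D$ and $e_t(z)=e^{tz}$. The space $\OO(\Omega)$ of holomorphic functions on an open set $\Omega$ carries the topology of locally uniform convergence. By a {\it character} $\chi$ we mean a non-empty finite set $\supp\chi\subset\D$ together with numbers $b_\lambda\in\R+i\Z$ for $\lambda\in\supp\chi$. If $f$ has no zeros in $\supp\chi$, we put
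$$
\chi(f)=\exp\Bigl(i\,\re\sum_{\lambda\in\supp\chi}b_\lambda\log f(\lambda)\Bigr)\in\T.
$$
The choice of the logarithms is irrelevant because $\im b_\lambda\in\Z$. The number $\chi(f)$ is a continuous function of the values of $f$ on $\supp\chi$, and $\chi(fg)=\chi(f)\chi(g)$.

\begin{lemma}\label{runge}
Let $\Omega\subseteq\D$ be a convex open set meeting $i\R$, and let $\LL\subset\OO(\Omega)$ be relatively compact. Let $\lambda\in\Omega$, $b\in\R+i\Z$, $\gamma>0$, and let $p$ be a non-zero polynomial. Then for all sufficiently large $n\in\N$ there are zeros $\zeta_0,\dots,\zeta_N\in\Omega$ of $e_n-p$ and numbers $b_0,\dots,b_N\in\R+i\Z$ such that
$$
\Bigl|bh(\lambda)-\sum_{r=0}^Nb_rh(\zeta_r)\Bigr|<\gamma\quad\text{for every $h\in\LL$.}
$$
\end{lemma}

\begin{proof}
Fix $z_0\in\Omega\cap i\R$ with $p(z_0)\neq0$ and a smooth Jordan curve $C\subset\Omega$ surrounding $\lambda$ and $z_0$. By Runge's theorem, $(\zeta-\lambda)^{-1}$ is a uniform limit on $C$ of polynomials in $(\zeta-z_0)^{-1}$. Applying Cauchy's formula to the functions $h-h(z_0)$, which are uniformly bounded on $C$, we find $a_1,\dots,a_N\in\C$ with
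$$
\Bigl|b\bigl(h(\lambda)-h(z_0)\bigr)-\sum_{s=1}^Na_sh^{(s)}(z_0)\Bigr|<\frac\gamma4\quad\text{for $h\in\LL$.}
$$
Put $z_r=z_0+irt$, where $t>0$ is small. Replace the derivatives by difference quotients with step $it$. The last sum becomes $\sum_{r=1}^Nc_r(t)(h(z_r)-h(z_0))$, with an error tending to $0$ as $t\to0$, uniformly on $\LL$. Next replace each $c_r(t)$ by a nearest $b_r\in\R+i\Z$. This adds an error of at most $N\max_r|h(z_r)-h(z_0)|$, which also tends to $0$ uniformly on $\LL$. Fix $t$ for which both errors are less than $\gamma/4$, all $z_r$ lie in $\Omega$, and $p(z_r)\neq0$. With $b_0=b-b_1-\dots-b_N$ we obtain
$$
\Bigl|bh(\lambda)-\sum_{r=0}^Nb_rh(z_r)\Bigr|<\frac{3\gamma}4\quad\text{for $h\in\LL$.}
$$

By the equicontinuity of $\LL$, it remains to find zeros of $e_n-p$ tending to $z_r$ as $n\to\infty$. Write $p=e^q$ on a small closed disk centered at $z_r$, and choose integers $m_n$ with $2\pi im_n/n\to z_r$. The functions $z-2\pi im_n/n-q(z)/n$ converge uniformly to $z-z_r$. By Hurwitz's theorem they have zeros tending to $z_r$, and $e_n=p$ at these zeros.
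\end{proof}

In the next lemma it is essential that $D$ is chosen before $d$.

\begin{lemma}\label{split}
Let $B\subset\OO(\Delta)\setminus\{0\}$ be compact, $c>0$, and let $\{\chi_\omega\}_{\omega\in I}$ be a finite family of characters. Then there is $D\in\N$ with the following property. For any $d\in\N$, $\delta>0$ and any non-zero polynomial $p$, there are $n\in\N$, $c'\in(0,1/2]$ and characters $\chi_{\omega j}$, $(\omega,j)\in I\times[d]$, such that
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] $e_n=p$ on every $\supp\chi_{\omega j}$;
\item[\rm(2)] $|\chi_{\omega j}(e_1)-\chi_\omega(e_1)|\leq\delta$ for all $\omega$ and $j$;
\item[\rm(3)] for each $f\in B$ there is $\beta(f)\subseteq[d]$ with $|\beta(f)|\leq D$ such that, if $j\notin\beta(f)$ and $|f|\geq c$ on $\supp\chi_\omega$, then $|f|\geq c'$ on $\supp\chi_{\omega j}$ and $|\chi_{\omega j}(f)-\chi_\omega(f)|\leq\delta$.
\end{itemize}
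\end{lemma}

\begin{proof}
Let $Z$ be the union of the supports of the $\chi_\omega$. By compactness and Hurwitz's theorem, there is $M\in\N$ such that each $f\in B$ has at most $M$ zeros in $\D$. Put $D=M|Z|$. By equicontinuity, each $\lambda\in Z$ is the center of an open disk $O_\lambda\subseteq\D$ on which $|f-f(\lambda)|<c$ for all $f\in B$.

Now let $d$, $\delta$ and $p$ be given. For $\lambda\in Z$ choose convex open sets $\Omega_{\lambda1},\dots,\Omega_{\lambda d}\subseteq\D$, each containing $\lambda$ and meeting $i\R$, whose pairwise intersections lie in $O_\lambda$. If $\lambda\in i\R$, take them all equal to $O_\lambda$. Otherwise take thin neighborhoods of the segments joining $\lambda$ to $d$ distinct points of $\D\cap i\R$.

For $f\in B$, let $\beta(f)$ consist of those $j$ for which there is $\lambda\in Z$ such that $|f(\lambda)|\geq c$ and $f$ has a zero in $\Omega_{\lambda j}$. If $|f(\lambda)|\geq c$, then $f$ has no zeros in $O_\lambda$, so each zero of $f$ lies in $\Omega_{\lambda j}$ for at most one $j$. Hence $|\beta(f)|\leq D$.

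Let $\LL_{\lambda j}$ consist of the function $z\mapsto z$ and of all $h\in\OO(\Omega_{\lambda j})$ such that $e^h$ is the restriction of some $f\in B$ with $|f(\lambda)|\geq c$, and $|\im h(\lambda)|\leq\pi$. The real parts of these functions are uniformly bounded above, and their values at $\lambda$ are bounded. By Montel's theorem, $\LL_{\lambda j}$ is relatively compact.

For each $\omega$, each $j$ and each $\lambda\in\supp\chi_\omega$, apply Lemma~\ref{runge} to $\Omega_{\lambda j}$, $\LL_{\lambda j}$, the coefficient of $\chi_\omega$ at $\lambda$, and $\gamma=\delta/|Z|$. One large $n$ serves for all these applications. Define $\chi_{\omega j}$ by collecting the points and coefficients obtained for all $\lambda\in\supp\chi_\omega$, adding the coefficients at repeated points. Then (1) holds, and (2) follows by taking $h(z)=z$.

If $j\notin\beta(f)$ and $|f|\geq c$ on $\supp\chi_\omega$, then for each $\lambda\in\supp\chi_\omega$ the function $f$ has a logarithm in $\LL_{\lambda j}$. This gives $|\chi_{\omega j}(f)-\chi_\omega(f)|\leq\delta$. Finally, $c'$ exists because each $\LL_{\lambda j}$ is bounded at each of the finitely many points chosen in $\Omega_{\lambda j}$.
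\end{proof}

\section{Two lemmas on random vectors}

For a finite set $I$, let $w_\omega$, $\omega\in I$, be independent standard complex Gaussian variables. Let $\PP(I)$ be the space of polynomials $\phi$ in the $w_\omega$ and $\overline{w}_\omega$ satisfying $\phi(\lambda w)=\lambda\phi(w)$ for $\lambda\in\T$. The group $\T^I$ acts by $(R_a\phi)(w)=\phi(aw)$, where $aw$ is the coordinatewise product. Every monomial is an eigenvector of every $R_a$.

When passing from $I$ to $I\times[d]$, we always make the identification
\begin{equation}\label{ident}
w_\omega=d^{-1/2}(w_{\omega1}+\dots+w_{\omega d}),
\end{equation}
and we regard $a\in\T^I$ as the element $(\omega,j)\mapsto a_\omega$ of $\T^{I\times[d]}$. Then $\PP(I)\subseteq\PP(I\times[d])$, and the two meanings of $R_a$ agree.

The first lemma allows us to delete any $D$ of the $d$ indices. All these deletions are paid for by one family of polynomials whose square sum is small in probability.

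\begin{lemma}\label{delete}
Let $E\subset\PP(I)$ be a finite dimensional space spanned by monomials, equipped with a norm. Let $D\in\N$ and $\epsilon>0$. Then for all sufficiently large $d$ there are a finite family $\NN$ in $\PP(I\times[d])$ and linear maps $J_\beta:E\to\PP(I\times[d])$, indexed by the sets $\beta\subset[d]$ with $|\beta|\leq D$, such that
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] the span of $\NN$ contains $E$ and is spanned by monomials;
\item[\rm(2)] $\xi=\sum_{\psi\in\NN}|\psi|^2$ is invariant under $\T^I$, and $\Pb(\xi>\epsilon)<\epsilon$;
\item[\rm(3)] for every $\phi\in E$ and every $\beta$, we can write $J_\beta\phi-\phi=\sum_{\psi\in\NN}c_\psi\psi$ with $\sum|c_\psi|^2\leq\epsilon^2\|\phi\|^2$;
\item[\rm(4)] $J_\beta R_a=R_aJ_\beta$ for $a\in\T^I$, and if $\phi$ involves only the variables $w_\omega$ with $\omega\in\Gamma$, then $J_\beta\phi$ involves only the $w_{\omega j}$ with $\omega\in\Gamma$ and $j\notin\beta$.
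\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi_1,\dots,\phi_r$ be a basis of $E$ consisting of monomials. Choose $C>0$ such that $2\sum|x_s|^2\leq C^2\epsilon^2\|\sum x_s\phi_s\|^2$ for all $x\in\C^r$. For $\eta>0$ put $Q(x+iy)=\eta\lfloor x/\eta\rfloor+i\eta\lfloor y/\eta\rfloor$. Then $|Q(\zeta)-\zeta|\leq2\eta$, and $Q$ is constant on each cell of a square grid.

Let $d>D$, and let $u$ be a standard Gaussian vector in $\C^d$. Write
$$
\sigma=d^{-1/2}\sum_{j=1}^du_j,\qquad\sigma_\beta=d^{-1/2}\sum_{j\notin\beta}u_j,\qquad y_l=\frac{u_l}{|u_l|}.
$$
Let $l(\beta)\leq D+1$ be the least index outside $\beta$, and define
$$
\pi^l(u)=y_l\,Q(\overline y_l\,\sigma)\quad(1\leq l\leq D+1),\qquad
\pi_\beta(u)=y_{l(\beta)}\,Q(\overline y_{l(\beta)}\,\sigma_\beta).
$$
Each of these functions $\pi$ is square integrable and satisfies $\pi(\lambda u)=\lambda\pi(u)$ for $\lambda\in\T$. Also, $\pi_\beta$ does not depend on the $u_j$ with $j\in\beta$. Let $J^l\phi$ and $J_\beta\phi$ be obtained from $\phi$ by substituting $\pi^l(w_{\omega1},\dots,w_{\omega d})$ and $\pi_\beta(w_{\omega1},\dots,w_{\omega d})$, respectively, for each $w_\omega$. Consider the family of all the functions
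\begin{equation}\label{family}
C(J^l\phi_s-\phi_s)\qquad\text{and}\qquad C(J_\beta\phi_s-J^{l(\beta)}\phi_s).
\end{equation}

We have $|\pi^l-\sigma|\leq2\eta$, and neither the law of $(w_\omega)_{\omega\in I}$ nor the number of functions of the first kind in (\ref{family}) depends on $d$. So we can fix $\eta$, independently of $d$, such that the square sum of these functions exceeds $\epsilon/2$ with probability less than $\epsilon/2$.

Now let $d\to\infty$. Then $\max_\beta|\sigma_\beta-\sigma|\leq Dd^{-1/2}\max_j|u_j|\to0$ in probability. For each $l$, conditioning on $u_l$ shows that $\overline y_l\sigma$ converges in law to a standard Gaussian variable. Its distance to the grid lines therefore converges in law to an almost surely positive variable. Consequently, with probability tending to $1$, we have $\pi_\beta=\pi^{l(\beta)}$ for all $\beta$ at once. Thus for large $d$, with probability greater than $1-\epsilon/2$, all the functions of the second kind in (\ref{family}) vanish. Fix such a $d$.

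Each $\pi^l$ and $\pi_\beta$ is an $L^2$-limit of polynomials in the variables on which it depends and their conjugates. Replacing an approximant $P$ by $\int_\T\overline\lambda P(\lambda u)\,d\lambda$, with normalized Haar measure, we may take the approximants in $\PP([d])$. From now on use such polynomials in place of $\pi^l$ and $\pi_\beta$. If the approximation is good enough, the square sum of the finite family (\ref{family}) exceeds $3\epsilon/4$ with probability less than $\epsilon$.

Property (4) is clear from the definition of $J_\beta$, and $J^l$ commutes with $\T^I$ as well. So each function in (\ref{family}) is a joint eigenvector for $\T^I$, and its modulus is invariant. For $\phi=\sum x_s\phi_s$, the difference $J_\beta\phi-\phi$ is a combination of members of (\ref{family}) with each coefficient $x_s/C$ occurring twice. This gives (3).

Finally, let $\NN$ consist of (\ref{family}) and of small non-zero multiples of all monomials in $\PP(I\times[d])$ up to a large degree. Then (1) holds if the degree is large enough, and (2) holds if the multiples are small enough.
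\end{proof}

The second lemma refines the familiar device of enlarging the support of an invariant measure by adding independent copies. Call a non-zero random vector in a separable Hilbert space {\it elementary} if it is square integrable, takes values in a finite dimensional subspace, and has a law invariant under multiplication by $\T$. The support of a random vector means the support of its law.

\begin{lemma}\label{full}
To the law of each elementary vector $\Phi'$ and each $k\in\Z_+$ one can assign a number $\gamma(\Phi',k)>0$ so that the following holds. Suppose that $\Phi_k$, $k\in\Z_+$, are elementary and that a random vector $\Phi$ satisfies
$$
\Pb\bigl(\|\Phi-\Phi_k\|>\gamma(\Phi_k,k)\bigr)\leq\gamma(\Phi_k,k)\quad\text{for all $k$.}
$$
Then there are $M_k\in\N$ and $t_k>0$ such that the series
$$
Y=\sum_{k=0}^\infty t_k\bigl(\Phi^{k,1}+\dots+\Phi^{k,M_k}\bigr),
$$
made of independent copies of $\Phi$, converges almost surely, and $\supp Y$ is the closed linear span $H$ of $\supp\Phi$.
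\end{lemma}

\begin{proof}
Let $H_k$ be the span of $\supp\Phi_k$, and let $x_1,\dots,x_r\in\supp\Phi_k$ be a basis of it. For $M$ divisible by $2r$, let $\Psi'_k$ be $M^{-2/3}$ times a sum of $M$ independent copies of $\Phi_k$. Since $\Ex\Phi_k=0$, we have $\Ex\|\Psi'_k\|^2=M^{-1/3}\Ex\|\Phi_k\|^2$. Every complex number of modulus at most $M/r$ is a sum of $M/r$ unimodular numbers. Hence $\supp\Psi_k'$ contains all vectors $\sum\alpha_sx_s$ with $|\alpha_s|\leq M^{1/3}/r$.

Fix $M=M_k$ so large that $\Ex\|\Psi'_k\|^2\leq8^{-k}$ and $\supp\Psi_k'$ contains the ball $W_k=\{y\in H_k:\|y\|\leq k\}$. By compactness,
$$
\kappa=\inf_{y\in W_k}\Pb(\|\Psi'_k-y\|<2^{-k})>0.
$$
Define $\gamma(\Phi_k,k)=\min\{\kappa,2^{-k}\}/(2M_k)$ and $t_k=M_k^{-2/3}$.

Let $\Psi_k$ be the $k$-th term of the series. Using independent copies of the pair $(\Phi,\Phi_k)$, we couple $\Psi_k$ and $\Psi_k'$ so that $\|\Psi_k-\Psi'_k\|\leq2^{-k}$ outside an event of probability at most $\min\{\kappa,2^{-k}\}/2$. Therefore
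\begin{equation}\label{psi}
\Pb(\|\Psi_k\|>2^{1-k})\leq2^{1-k},\qquad\Pb(\|\Psi_k-y\|<2^{1-k})>0\ \ \text{for $y\in W_k$.}
\end{equation}
By the Borel--Cantelli lemma the series converges, and clearly $Y\in H$ almost surely.

Since $\Phi_k\to\Phi$ in probability, the law of $\Phi$ is symmetric. As $M_k$ is even, $0\in\supp\Psi_k$. The same convergence gives ${\rm dist}(y,H_k)\to0$ for $y\in\supp\Phi$, and hence for all $y\in H$. Given $y\in H$ and $\epsilon>0$, take $k\geq2$ with ${\rm dist}(y,W_k)<\epsilon$ and $2^{1-k}<\epsilon$. The three events
$$
\Bigl\|\sum_{l<k}\Psi_l\Bigr\|<\epsilon,\qquad\|\Psi_k-y\|<2\epsilon,\qquad\Bigl\|\sum_{l>k}\Psi_l\Bigr\|<\epsilon
$$
are independent. The first has positive probability because $0\in\supp\Psi_l$ for all $l$, and the other two by (\ref{psi}). Thus $y\in\supp Y$.
\end{proof}

\section{The construction}\label{con}

Let $H^2$ be the Hardy space of $\Delta$, with the norm $\|\sum a_jz^j\|_*^2=\sum4^j|a_j|^2$. Its closed balls are compact in $\OO(\Delta)$, and $|g|\leq2\|g\|_*$ on $\D$. Fix a sequence $\{p_k\}_{k\in\N}$ of non-zero polynomials which is dense in $H^2$. Let $\HH=\ell_2(\Z_+\times\N)$.

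At stage $k\in\Z_+$ we shall have the following objects:
\begin{itemize}\itemsep=-2pt
\item a set $I_k=[d_1]\times\dots\times[d_k]$ and characters $\chi_\omega$ for $\omega\in I_k$;
\item numbers $c_k\in(0,1/2]$ and $\gamma_k>0$;
\item entire functions $r_l=e_{n_l}-p_l$ for $1\leq l\leq k$, such that the compact set
$$
B_k=\Bigl\{1+g_0+\sum_{l=1}^klg_lr_l:\ \|g_l\|_*\leq\tfrac14\text{ for }0\leq l\leq k\Bigr\}\subset\OO(\Delta)
$$
does not contain $0$;
\item a list $\FF_k=(\psi_1,\dots,\psi_{m_k})$ in $\PP(I_k)$, extending the previous list, whose span $E_k$ is spanned by monomials.
\end{itemize}
From these we define $\theta_k=(\chi_\omega(e_1))_{\omega\in I_k}\in\T^{I_k}$ and the norm
$$
\|\phi\|_k=\min\Bigl\{\Bigl(\sum|\alpha_m|^2\Bigr)^{1/2}:\ \phi=\sum_{m\leq m_k}\alpha_m\psi_m\Bigr\}\quad\text{on $E_k$.}
$$
Note that $\|\phi\|_k\leq\|\phi\|_{k-1}$ for $\phi\in E_{k-1}$. For $a\in\T^{I_k}$, let $\Phi_k^a$ be the random vector in $\HH$ whose $(j,m)$ coordinate is $2^{-j}R_a^j\psi_m$ for $m\leq m_k$ and $0$ otherwise. Expanding the $\psi_m$ in monomials, we see that $\Phi_k^a$ is elementary. By dominated convergence, it depends continuously on $a$ in mean square. Put $\Phi_k=\Phi_k^{\theta_k}$.

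\medskip
{\it Stage $0$.} The set $I_0$ is one point. Its character is $\chi(f)=\exp(2\pi i\log|f(1/2)|)$, so that $\theta_0=-1$. Put $c_0=1/2$ and $\gamma_0=1$, and let $\FF_0$ consist of the single Gaussian variable $\psi_1=w$. Every $f\in B_0$ satisfies $|f(1/2)|\geq c_0$.

\medskip
{\it Stage $k\geq1$.} The choices are made in the following order.

First, put $\gamma_k=\frac12\min\{\gamma_{k-1},\gamma(\Phi_{k-1},k-1)\}$, in the notation of Lemma~\ref{full}. In particular $\gamma_k\leq2^{-k}$.

Second, let $D_k$ be the number given by Lemma~\ref{split} for $B_{k-1}$, $c_{k-1}$ and $\{\chi_\omega\}_{\omega\in I_{k-1}}$.

Third, apply Lemma~\ref{delete} to $(E_{k-1},\|\cdot\|_{k-1})$, with $2D_k$ in place of $D$ and with $\epsilon=\gamma_k^2/4$. Take $d=d_k\geq2^{k+1}D_k$. Append the resulting family to $\FF_{k-1}$ to form $\FF_k$. We obtain maps $J_{k,\beta}:E_{k-1}\to E_k$, for $\beta\subset[d_k]$ with $|\beta|\leq2D_k$, such that
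\begin{equation}\label{J}
\|J_{k,\beta}\phi-\phi\|_k\leq2^{-k}\|\phi\|_{k-1}\quad\text{for $\phi\in E_{k-1}$.}
\end{equation}
The square sum $\xi$ of the new family is invariant under $\theta_{k-1}$. Hence $\|\Phi_k^{\theta_{k-1}}-\Phi_{k-1}\|^2=\frac43\xi$, which is at most $\gamma_k^2/3$ outside an event of probability less than $\gamma_k^2/4$.

Fourth, choose $0<\delta_k\leq2^{-k-2}$ so small that, for $a\in\T^{I_k}$ and $\phi\in E_k$,
\begin{align}
\|R_a\phi-\phi\|_k&\leq2^{-k}\|\phi\|_k&&\text{if $\|a-1\|_\infty\leq2\delta_k$,}\label{R}\\
\Pb(\|\Phi_k^a-\Phi_{k-1}\|>\gamma_k)&\leq\gamma_k&&\text{if $\|a-\theta_{k-1}\|_\infty\leq\delta_k$.}\label{P}
\end{align}
This is possible because $E_k$ is finite dimensional and invariant under $\T^{I_k}$, and because $\Phi_k^a$ is continuous in $a$.

Last, apply Lemma~\ref{split} with $d_k$, $\delta_k$ and $p_k$. This provides $n_k$, $c_k$, the characters indexed by $I_k$, and sets $\beta_k(f)\subset[d_k]$ for $f\in B_{k-1}$. Moreover,
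\begin{equation}\label{theta}
\|\theta_k-\theta_{k-1}\|_\infty\leq\delta_k.
\end{equation}

Let $f_{k-1}\in B_{k-1}$ and $f_k=f_{k-1}+kg_kr_k$. Since $r_k$ vanishes on the supports of the new characters, $f_k=f_{k-1}$ there. Thus, for $\omega\in I_{k-1}$,
\begin{equation}\label{good}
\begin{gathered}
\text{if $|f_{k-1}|\geq c_{k-1}$ on $\supp\chi_\omega$ and $j\notin\beta_k(f_{k-1})$, then}\\
\text{$|f_k|\geq c_k$ on $\supp\chi_{\omega j}$ and $|\chi_{\omega j}(f_k)-\chi_\omega(f_{k-1})|\leq\delta_k$.}
\end{gathered}
\end{equation}
As $d_k>D_k$, it follows by induction that every member of $B_k$ has modulus at least $c_k$ on the support of some $\chi_\omega$ with $\omega\in I_k$. Hence $0\notin B_k$, and the stage is complete.

\medskip
{\it The operator $T$.} For $f\in H^2$ put
$$
\|f\|^2=\inf\Bigl\{\sum_{l\geq0}\|g_l\|_*^2:\ f=g_0+\sum_{l\geq1}lg_lr_l\Bigr\},
$$
the infimum being taken over representations with finitely many non-zero $g_l\in H^2$. This is a quotient of an inner product norm, and hence a Hilbertian seminorm. Let $X$ be the Hilbert space obtained by factoring out the null vectors and completing. For the moment we do not exclude $X=\{0\}$.

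Multiplication by $z$ induces an operator $A$ on $X$ with $\|A\|\leq2$, and $e^{tA}$ is induced by multiplication by $e_t$. Put $T=e^A$. We have
$$
\|T^{n_k}1-p_k\|=\|r_k\|\leq1/k.
$$
Since $\|\cdot\|\leq\|\cdot\|_*$ and every tail of $\{p_k\}$ is dense in $H^2$, the $T$-orbit of $1$ is dense in $X$.

\begin{lemma}\label{ret}
For each $K\in\N$ there is an open neighborhood $U_K$ of $1$ in $X$ with the following property. For every $n\in N_T(U_K,U_K)$ there are sets $\beta_k\subset[d_k]$ with $|\beta_k|\leq2D_k$ $(k>K)$ and elements $a_k\in\T^{I_k}$ $(k\geq K)$ such that
$$
\|a_K-1\|_\infty\leq2\delta_K,\qquad\|a_k-a_{k-1}\|_\infty\leq2\delta_k\quad(k>K),
$$
and, for all sufficiently large $k$,
$$
a_k=\theta_k^n\quad\text{on}\quad\Gamma_k=I_K\times\prod_{l=K+1}^k([d_l]\setminus\beta_l).
$$
\end{lemma}

\begin{proof}
Let $U_K$ be the open ball with center $1$ and radius $\rho\leq1/4$. If $f\in H^2$ and $\|f-1\|<\rho$, then $f$ is a finite sum $1+g_0+\sum lg_lr_l$ with all $\|g_l\|_*<\rho$. Its partial sums $f_k$ belong to $B_k$, and
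$$
\sup_\D|f_K-1|\leq2\rho\Bigl(1+\sum_{l=1}^Kl\sup_\D|r_l|\Bigr).
$$
Choose $\rho$ so small that this forces $|f_K|\geq1/2\geq c_K$ on $\D$ and $|\chi_\omega(f_K)-1|\leq\delta_K$ for all $\omega\in I_K$.

Let $n\in N_T(U_K,U_K)$. The set $U_K\cap T^{-n}(U_K)$ is open and non-empty, so there is $f\in H^2$ such that both $f$ and $h=e_nf$ lie in $U_K$. Fix representations of $f$ and $h$ as above, with partial sums $f_k$ and $h_k$, and put $\beta_k=\beta_k(f_{k-1})\cup\beta_k(h_{k-1})$. By (\ref{good}) and induction, $|f_k|\geq c_k$ and $|h_k|\geq c_k$ on $\supp\chi_\omega$ for all $k\geq K$ and $\omega\in\Gamma_k$, where $\Gamma_K=I_K$. Define
$$
a_k(\omega)=\chi_\omega(h_k)/\chi_\omega(f_k)\quad\text{for $\omega\in\Gamma_k$,}
$$
and let $a_k$ agree with $a_{k-1}$ on $I_k\setminus\Gamma_k$. The required estimates follow from the choice of $\rho$ and from (\ref{good}). For large $k$ we have $f_k=f$ and $h_k=e_nf$. Then $a_k(\omega)=\chi_\omega(e_n)=\theta_k(\omega)^n$ for $\omega\in\Gamma_k$.
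\end{proof}

Let $\mu$ be the product of the uniform probability measures on $\Sigma=\prod_{k\geq1}[d_k]$. We regard functions on $I_k$ as functions on $\Sigma$. By (\ref{theta}), $\theta_k$ converges uniformly to a function $\theta:\Sigma\to\T$ with $|\theta+1|\leq1/4$.

\begin{lemma}\label{freq}
The space $X$ is separable and infinite dimensional, and $T$ is hypercyclic but not weakly mixing. The distribution of $\theta$ under $\mu$ has no atoms.
\end{lemma}

\begin{proof}
In Lemma~\ref{ret} we have $\|a_k-1\|_\infty\leq\sum_{l\geq K}2\delta_l\leq2^{-K}$ for all $k$. The intersection of the cylinders $\Gamma_k$ has measure at least $1-\sum_{l>K}2D_l/d_l\geq1-2^{-K}$, and $a_k\to\theta^n$ on this intersection. Hence
\begin{equation}\label{rigid}
\mu\bigl(|\theta^n-1|>2^{-K}\bigr)\leq2^{-K}\quad\text{for every $n\in N_T(U_K,U_K)$.}
\end{equation}

Let $U=U_2$. If both $n$ and $n+1$ belonged to $N_T(U,U)$, then (\ref{rigid}) would give a point where $|\theta-1|\leq1/2$, contradicting $|\theta+1|\leq1/4$. So $N_T(U,U)$ contains no two consecutive integers. In particular $X\neq\{0\}$. Thus $T$ is hypercyclic, and $X$ is separable and infinite dimensional. The sets $N_T(U,U)$ and $N_T(U,T^{-1}(U))$ are disjoint, so $T\oplus T$ is not hypercyclic.

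Suppose that $\mu(\theta=\lambda)>0$. For all large $K$, (\ref{rigid}) gives $|\lambda^n-1|\leq2^{-K}$ for every $n\in N_T(U_K,U_K)$. By Lemma~\ref{hom}, $\lambda=1$. This again contradicts $|\theta+1|\leq1/4$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{semi}}

We keep the notation of Section~\ref{con}. Let $\{W(h):h\in L^2(\Sigma,\mu)\}$ be a complex isonormal Gaussian process generating the $\sigma$-algebra of a standard probability space. For $\omega\in I_k$ put $w_\omega=|I_k|^{1/2}W({\bf1}_\omega)$, where ${\bf1}_\omega$ is the indicator of the cylinder determined by $\omega$. These variables satisfy (\ref{ident}), so all our polynomials and all the $\Phi_k$ are defined on one space.

For measurable $a:\Sigma\to\T$, the rule $W(h)\mapsto W(ah)$ defines a measure preserving automorphism. We write $R_a$ for composition with it, which extends the earlier notation. If $a_k\to a$ uniformly, then $R_{a_k}\phi\to R_a\phi$ in probability for every random variable $\phi$. Indeed, this is clear for polynomials in the $W(h)$ and their conjugates, these are dense in probability, and each $R_a$ preserves distributions.

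Let $\tau$ be the automorphism corresponding to $\theta$. A Gaussian automorphism is weakly mixing when its spectral measure has no atoms \cite[Chapter~14]{CFS}. Here the spectral measure is made of the distributions of $\theta$ and $\overline\theta$. So $\tau$ is weakly mixing by Lemma~\ref{freq}.

\medskip
{\it The operator $S$.} By (\ref{P}) and (\ref{theta}), $\Pb(\|\Phi_k-\Phi_{k-1}\|>\gamma_k)\leq\gamma_k$. Hence $\Phi_k$ converges almost surely in $\HH$ to a random vector $\Phi$. Since $\sum_{l>k}\gamma_l\leq2\gamma_{k+1}\leq\gamma(\Phi_k,k)$, the hypothesis of Lemma~\ref{full} holds. The coordinates of $\Phi$ are $2^{-j}R_\theta^j\psi_m$. Thus the operator $(\widetilde Sx)_{j,m}=2x_{j+1,m}$ on $\HH$ satisfies
$$
\widetilde S\Phi=\Phi\circ\tau\quad\text{almost surely.}
$$
It follows that the closed linear span $H$ of $\supp\Phi$ is invariant under $\widetilde S$. It is non-zero because $\psi_1\neq0$. Let $S$ be the restriction of $\widetilde S$ to $H$.

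Realize the vector $Y$ of Lemma~\ref{full} on the countable power of our probability space. The corresponding power $\tau^\infty$ of $\tau$ is weakly mixing, and $SY=Y\circ\tau^\infty$. Therefore the law $\nu$ of $Y$ is $S$-invariant and weakly mixing, and its support is $H$. In particular, $S$ is frequently hypercyclic and $H$ is infinite dimensional.

For $\phi=\sum_{m\leq m_k}\alpha_m\psi_m\in E_k$, define $\widehat\phi\in H'$ by $\widehat\phi(x)=\sum\alpha_mx_{0,m}$. Then $\widehat\phi(\Phi)=\phi$ almost surely. A functional on $H$ is determined by its almost sure values at $\Phi$. So $\widehat\phi$ depends only on $\phi$, the dependence is linear, and
\begin{equation}\label{hat}
\|\widehat\phi\|\leq\|\phi\|_k.
\end{equation}

\begin{lemma}\label{dual}
Let $K\in\N$ and $\eta_K=\prod_{k\geq K}(1+2^{-k})^2-1$. For every $n\in N_T(U_K,U_K)$ there is $v\in H'$ such that
$$
\|v-\widehat\psi_1\|\leq\eta_K\quad\text{and}\quad\|(S')^nv-\widehat\psi_1\|\leq\eta_K.
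$$
\end{lemma}

\begin{proof}
Take $\beta_k$, $a_k$ and $\Gamma_k$ from Lemma~\ref{ret}. Define elements of $E_k$ by
$$
v_K=\psi_1,\qquad v_k=J_{k,\beta_k}v_{k-1}\quad(k>K),\qquad u_k=R_{a_k}v_k\quad(k\geq K).
$$
By Lemma~\ref{delete}(4), $u_k=R_{a_k/a_{k-1}}J_{k,\beta_k}u_{k-1}$ for $k>K$. Thus (\ref{J}) and (\ref{R}) give
$$
\|u_k-u_{k-1}\|_k\leq\bigl((1+2^{-k})^2-1\bigr)\|u_{k-1}\|_{k-1},
$$
and consequently $\|u_k\|_k\leq(1+2^{-k})^2\|u_{k-1}\|_{k-1}$. The same inequalities hold for $v_k$. Also $\|\psi_1\|_K\leq1$ and $\|u_K-\psi_1\|_K\leq2^{-K}$. Summing the increments and using (\ref{hat}), we find that $\widehat v_k$ and $\widehat u_k$ converge in $H'$ to functionals $v$ and $u$, both within $\eta_K$ of $\widehat\psi_1$.

By Lemma~\ref{delete}(4) again, $v_k$ involves only the variables $w_\omega$ with $\omega\in\Gamma_k$. Hence $u_k=R_{\theta_k^n}v_k$ for all large $k$. We have $v_k\to v(\Phi)$ and $u_k\to u(\Phi)$ almost surely. Since the maps $R_{\theta_k^n}$ preserve distributions and $\theta_k^n\to\theta^n$ uniformly, passing to the limit in probability yields
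$$
u(\Phi)=R_\theta^n\bigl(v(\Phi)\bigr)=v(S^n\Phi).
$$
Therefore $u=(S')^nv$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Both $X$ and $H$ are isomorphic to $\ell_2$, and (1) and (2) have been verified. Let $\alpha=\|\widehat\psi_1\|>0$, and choose a unit vector $y\in H$ with $\widehat\psi_1(y)=\alpha$. Let $V_0$ and $V_1$ be the open balls of radius $1/4$ in $H$ centered at $0$ and $y$. Fix $K$ with $\eta_K<\alpha/4$ and put $U=U_K$. We claim that
\begin{equation}\label{disj}
N_T(U,U)\cap N_S(V_0,V_1)=\varnothing.
\end{equation}
Suppose that $n$ lies in both sets. Take $x\in V_0$ with $S^nx\in V_1$, and let $v$ be given by Lemma~\ref{dual}. Then
$$
\frac{7\alpha}{16}=\frac{3\alpha}4-\frac\alpha4\cdot\frac54\leq|v(S^nx)|=|((S')^nv)(x)|\leq\frac{5\alpha}4\cdot\frac14=\frac{5\alpha}{16},
$$
which is absurd. This proves (\ref{disj}), and (3) follows.

Finally, choose $k$ such that $O=V_0\cap S^{-k}(V_1)$ is non-empty. Then $\nu(O)>0$. If $n\in N_T(U,T^{-k}(U))$, then $n+k\in N_T(U,U)$, and (\ref{disj}) implies $O\cap S^{-n}(O)=\varnothing$. So $N_T(U,T^{-k}(U))$ is not a set of measurable recurrence.
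\end{proof}

\begin{proof}[Proof of Theorem~$\ref{semi}$]
The semigroup $T_t=e^{tA}$ is norm continuous, and it is hypercyclic because $T_1=T$ is. By Theorem~A, every $T_t$ with $t>0$ is hypercyclic. If the semigroup $\{T_t\oplus T_t\}_{t\geq0}$ were hypercyclic, then Theorem~A would make $T\oplus T$ hypercyclic, contrary to Lemma~\ref{freq}. It follows that no single $T_t\oplus T_t$ is hypercyclic either.
\end{proof}

\section{Remarks}

The following easy consequences of known results show that there is little room to improve the properties of $S$ in Theorem~\ref{main}.

\begin{proposition}\label{pos}
Let $T$ and $S$ be hypercyclic operators on Banach spaces. Then $T\oplus S$ is hypercyclic in each of the following cases:
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] the unimodular eigenvectors of $S$ span a dense subspace;
\item[\rm(2)] $S$ acts on a Hilbert space and preserves a probability measure with full support and finite second moment;
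\item[\rm(3)] $S$ preserves a mildly mixing probability measure with full support.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U,U'$ and $V,V'$ be non-empty open sets in the spaces of $T$ and $S$ respectively.

In case (1), choose $k$ with $O=V\cap S^{-k}(V')\neq\varnothing$, and take a vector $y\in O$ which is a sum of eigenvectors with eigenvalues $\lambda_1,\dots,\lambda_r\in\T$. Apply Theorem~B to a hypercyclic vector $x\in U$ and to $g=(\lambda_1,\dots,\lambda_r)$, in the closed subgroup of $\T^r$ that $g$ generates. We get $n$ such that $T^nx\in T^{-k}(U')$ and $g^n$ is so close to the identity that $S^ny\in O$. Then $n+k\in N_T(U,U')\cap N_S(V,V')$.

In case (2), the unimodular eigenvectors of $S$ span a dense subspace by \cite[Theorem~1.7]{GL}, so (1) applies.

In case (3), choose $k$ with $O=U\cap T^{-k}(U')\neq\varnothing$. Since $O$ contains a recurrent point, $N_T(O,O)$ contains an IP-set. By mild mixing, $N_S(V,S^{-k}(V'))$ meets every IP-set; see \cite[Chapters~2 and~9]{Fu} for these two facts. If $n$ belongs to both return sets, then $n+k\in N_T(U,U')\cap N_S(V,V')$.
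\end{proof}

\begin{remark}
By Proposition~\ref{pos}, the unimodular eigenvectors of our $S$ do not span a dense subspace, and $\nu$ has infinite second moment. Frequently hypercyclic Hilbert space operators with no eigenvalues at all have been constructed by Zhao \cite{Zh}, so we claim no novelty for this feature of $S$. The new point is its relation (\ref{disj}) to a hypercyclic operator.
\end{remark}

\begin{remark}
A system is called {\it weakly scattering} if its product with every minimal rotation of a compact group is transitive. It is {\it strongly scattering} if the same holds for every transitive compact system carrying an invariant measure with full support; see \cite{HY}. By Theorem~B, every hypercyclic operator is weakly scattering. Our $T$ is not strongly scattering. Indeed, $(H,S)$ embeds densely and equivariantly into a compact metrizable system \cite[Section~2]{LRY}. The image of $\nu$ is a weakly mixing measure with full support there, and by (\ref{disj}) the product of this system with $T$ is not transitive.
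\end{remark}

\end{document}
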